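\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\K}{K\"{a}hler}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\de}{\partial}
\newcommand{\om}{\omega}
\newcommand{\va}{\varphi}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[K\"{a}hler--Ricci solitons in homogeneous K\"{a}hler manifolds]{K\"{a}hler immersions of K\"{a}hler--Ricci solitons into definite or indefinite homogeneous K\"{a}hler manifolds}
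\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(g,X)$ be a \K--Ricci soliton with constant $\lambda$, and suppose that $g$ is induced by an arbitrary homogeneous \K\ manifold, definite or indefinite. We prove that every eigenvalue of its Ricci tensor is constant and equal to $0$ or $\lambda$. If the ambient metric is definite and $\lambda\neq0$, the soliton is locally a holomorphic Riemannian submersion with flat fibres. If it is also gradient, it is locally the product of a Gaussian soliton and a \K--Einstein manifold. Neither completeness nor injectivity is assumed. This extends the theorem of Loi and Mossa on complex space forms, and that of Loi, Mossa and Zuddas on products of a flag manifold and a homogeneous bounded domain, to all homogeneous targets.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a connected complex manifold of dimension $n\geq1$. A \K\ metric $g$ on $M$ and the real part $X$ of a holomorphic vector field form a \emph{\K--Ricci soliton} (KRS) if
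\begin{equation}\label{krs}
\Ric_g=\lambda g+L_Xg
\end{equation}
for a real number $\lambda$. The soliton is \emph{gradient} if $X$ is a gradient field. The simplest examples are the \K--Einstein (KE) metrics, with $X=0$, and the \emph{Gaussian solitons}, where $g$ is flat and $\nabla X=-\frac\lambda2\,\mathrm{id}$.

Loi and Mossa \cite{LM1} proved that a KRS admitting a \K\ immersion (a holomorphic isometric immersion) into a definite or indefinite complex space form of holomorphic sectional curvature $2c$ is KE, with Einstein constant in $\Q c$. They later showed that a KRS is KE when the target is a homogeneous bounded domain \cite{LM2}, or the product of such a domain with a flag manifold of classical or integral type \cite{LM3}. The most general result known to us is due to Loi, Mossa and Zuddas \cite[Corollary 1]{LMZ}, who removed the restriction on the flag manifold.

Two kinds of homogeneous target are left out by these results. The first has a flat factor besides a curved one; here a soliton need not be Einstein, as $\C\times\CP^1$ shows \cite[Remark 1]{LM3}. The second is not a product at all: a homogeneous \K\ manifold fibres over a bounded domain with fibre the product of a flat manifold and a flag manifold \cite{DN}, but its metric is in general twisted.

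We treat all targets at once. By a \emph{homogeneous \K\ manifold} $(S,g_S)$ we mean a finite dimensional complex manifold with a definite or indefinite \K\ metric, on which a Lie group acts transitively by holomorphic isometries. The metric $g$ on $M$ is always positive definite. We shall see that $g_S$ has local potentials of the form
\begin{equation}\label{elem}
F+\sum_j c_j\log G_j,\qquad c_j\in\C,
\end{equation}
where $F$ and the $G_j$ are rational expressions in finitely many holomorphic functions and their conjugates. The two summands define a canonical splitting $\om_S=\om_S^{\rat}+\om_S^{\log}$ of the \K\ form into closed invariant real $(1,1)$-forms. Our main result is the following.

\begin{theor}\label{main}
Let $(g,X)$ be a KRS on $M$, and let $\va$ be a \K\ immersion of $(M,g)$ into a definite or indefinite homogeneous \K\ manifold $S$. Then every eigenvalue of $\Ric_g$ is constant and equal to $0$ or $\lambda$. More precisely, the Ricci form $\rho$ of $g$ and the forms $\om_0=\va^*\om_S^{\rat}$, $\om_1=\va^*\om_S^{\log}$ satisfy
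\begin{equation}\label{three}
\rho=\lambda\om_1,\qquad L_X\om_1=0,\qquad L_X\om_0=-\lambda\om_0 .
\end{equation}
\end{theor}

Thus a soliton with nonconstant scalar curvature is not induced by any homogeneous \K\ manifold. The earlier theorems are contained in the next statement.

\begin{cor}\label{corKE}
In the situation of Theorem \ref{main}, the metric $g$ is KE in each of the following cases:
\begin{itemize}
\item[(a)] $\lambda=0$ or $\om_S^{\log}=0$, and then $g$ is Ricci flat;
\item[(b)] $M$ is compact;
\item[(c)] $\om_S^{\rat}=0$, and then the Einstein constant $\lambda$ either vanishes or has its inverse in the $\Q$-span of the numbers $c_j$ in \eqref{elem}.
\end{itemize}
\end{cor}

A flat space has $\om_S^{\log}=0$. A space form with $c\neq0$ has $\om_S^{\rat}=0$ and a single coefficient $c_1=2/c$. This gives the theorem of \cite{LM1}. Flag manifolds have $\om_S^{\rat}=0$, because their invariant \K\ forms are real combinations of pull-backs of Fubini--Study forms. So do homogeneous bounded domains, whose potentials are real combinations of logarithms of rational functions (see \cite{LM2} and Ishi's appendix to it). This gives \cite[Corollary 1]{LMZ}.

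For definite targets we can also describe the solitons that are not Einstein.

\begin{theor}\label{definite}
In the situation of Theorem \ref{main}, assume that $g_S$ is positive definite and $\lambda\neq0$. Then each point of $M$ has a neighborhood $U$ with the following properties.
\begin{itemize}
\item[(i)] There is a holomorphic Riemannian submersion $\pi$ of $U$ onto a \K\ submanifold $B$ of $S$, with flat fibres, such that $\rho=\lambda\pi^*\om_B$.
\item[(ii)] If the soliton is gradient, then $U$ is the \K\ product of a Gaussian soliton and of $B$, and $B$ is KE with constant $\lambda$.
\end{itemize}
\end{theor}

Part (ii) is a local form of rigidity in the sense of Petersen and Wylie \cite{PW}. Both hypotheses are needed: (ii) fails for non-gradient solitons, and (i) fails for indefinite targets (Remarks \ref{ex1} and \ref{ex2}). For the product targets left open by \cite{LM3,LMZ}, the gradient hypothesis can be dropped.

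\begin{cor}\label{corprod}
Let $S'$ be a positive definite homogeneous \K\ manifold with $\om_{S'}^{\rat}=0$, such as the product of a flag manifold and a homogeneous bounded domain. A KRS with $\lambda\neq0$ immersed in $\C^k\times S'$ is locally the product of an affine subspace of $\C^k$ and a KE submanifold of $S'$ with constant $\lambda$.
\end{cor}

We do not classify the Einstein metrics that occur. Already for $S=\CP^N$, it is an open question whether their Einstein constant must be positive (see \cite{Sa}) and whether they must be locally homogeneous (see \cite{CL}, where compact surfaces are treated). The present paper does not settle either question.

\vskip 0.3cm

Section \ref{sec2} is devoted to Theorem \ref{key}, on functions of the form \eqref{elem}. Its first part is a variant of the transcendence results of \cite{HY,CDY,LM1}, and we apply it to the soliton equation as in \cite{LM1}. Its second part is the main new ingredient. In Section \ref{sec3} we show that homogeneous metrics have potentials of this form, without using the structure theory of \cite{DN}, and we prove Theorem \ref{main}. Theorem \ref{definite} is proved in Section \ref{sec4}.

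\section{Elementary functions over Umehara's algebra}\label{sec2}

We work with holomorphic germs at the origin of $\C^n\times\C^n$, in variables $(x,y)$. The finite sums $\sum a_i(x)b_i(y)$ form the polarized, complexified version of Umehara's algebra \cite{Um}. Let $\cK$ be the ring of quotients of two such sums, with denominator nonzero at the origin. A germ is \emph{elementary} if it can be written as $F+L$, where
\begin{equation}\label{FL}
F\in\cK,\qquad L=\sum_jc_j\log G_j,\qquad c_j\in\C,\quad G_j\in\cK,\quad G_j(0,0)\neq0 .
\end{equation}
It is \emph{separable} if it has the form $a(x)+b(y)$. The first derivatives of an elementary germ lie in $\cK$. Replacing the $c_j$ by a basis of the additive group they generate, we can always arrange that they are linearly independent over $\Q$.

\begin{theor}\label{key}
Let $F$ and $L$ be as in \eqref{FL}.
\begin{itemize}
\item[(i)] If $F+L$ is separable, so are $F$ and $L$. If moreover the $c_j$ are linearly independent over $\Q$, then each $\log G_j$ is separable.
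\item[(ii)] Let $\lambda\in\C$ and $V=\xi+\eta$, where $\xi$ is a germ of holomorphic vector field in $x$ and $\eta$ is one in $y$. If $\lambda F+VF+VL$ is separable, so is $VL$.
\end{itemize}
\end{theor}

\begin{remark}
In (ii) it is not enough to know that $VL$ has no poles along the zeros of the $G_j$. For $L=\log(x-y)$ and $V=x^{-1}\de_x+y^{-1}\de_y$ one gets $VL=-1/(xy)$, which is not separable. Step 5 below rules out this behaviour.
\end{remark}

The proof of (ii) ends with an appeal to the next lemma. Given $N\geq1$ and $m>8N+2$, let $\Sigma\subset\C^{m\times m}$ be the Zariski closure of the set of matrices with entries
\[
\frac{A_{ij}}{B_{ij}}+\frac{A'_{ij}}{B'_{ij}}+a_i+b_j ,
\]
where $A,B,A',B'$ have rank at most $N$. Then $\dim\Sigma\leq 8Nm+2m<m^2$, and $\Sigma$ is invariant under addition of the matrices $(a_i+b_j)$.

\begin{lem}\label{grid}
Let $\gamma_\zeta$ be complex numbers indexed by the $d$-th roots of unity $\zeta$. For $|\alpha|>1$ and $0\leq t\leq1$ put $\alpha_t=\alpha(1+t\alpha^{-d})^{1/d}$. For $|\alpha|,|\beta|>1$ with $\alpha^d\neq\beta^d$ put
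\[
\Theta(\alpha,\beta)=\sum_\zeta\gamma_\zeta\int_0^1\frac{d}{dt}\log(\alpha_t-\zeta\beta_t)\,dt .
\]
If the matrix $\big(\Theta(\alpha^{(i)},\beta^{(j)})\big)$ lies in $\Sigma$ whenever it is defined, then all the $\gamma_\zeta$ are equal.
\end{lem}

\begin{proof}
The map $\alpha\mapsto(\alpha,\alpha_1)$ parametrizes an open subset of the smooth connected curve $C=\{(\alpha,\tilde\alpha)\mid\tilde\alpha^d=\alpha^d+1\}$. So $\Theta$ is a branch of the multivalued function
\[
\sum_\zeta\gamma_\zeta\log\frac{\tilde\alpha-\zeta\tilde\beta}{\alpha-\zeta\beta}
\]
on $C\times C$. Suppose that $\gamma_\zeta\neq\gamma_{\zeta'}$. A small loop around the curve $\{\alpha=\zeta\beta,\ \tilde\alpha=\zeta'\tilde\beta\}$ changes this function by $e=2\pi i(\gamma_{\zeta'}-\gamma_\zeta)\neq0$. On $C^m\times C^m$, the corresponding loop in the variables $(\alpha^{(i)},\beta^{(j)})$ adds $e$ to the entry $(i,j)$ of the matrix and leaves the other entries unchanged. Analytic continuation keeps the matrix in $\Sigma$. Hence $\Sigma$ contains a translate of $e\Z^{m\times m}$, which is Zariski dense. This contradicts $\dim\Sigma<m^2$.
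\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
We may assume that the $c_j$ are linearly independent over $\Q$. Choose finitely generated fields $K$ and $K'$ of meromorphic germs, in $x$ and in $y$ respectively, containing the functions of one variable that occur in $F$ and the $G_j$. Let $\cX$ and $\cY$ be smooth projective varieties with these function fields. The ring $K\otimes_\C K'$ injects into the meromorphic germs in $(x,y)$, so $F$ and the $G_j$ are rational functions on $\cX\times\cY$. There are tautological holomorphic maps $\iota$, $\iota'$ from small open subsets of $\C^n$ to $\cX$, $\cY$, with Zariski dense images. A rational function on $\cX\times\cY$ which is separable as a germ is a sum of an element of $K$ and an element of $K'$, as one sees by freezing each variable.

Call a prime divisor $D\subset\cX\times\cY$ \emph{mixed} if it dominates both factors. Every other prime divisor is of the form $E\times\cY$ or $\cX\times E'$. At a general point of a mixed divisor, a local equation $Q$ has $d_xQ\neq0$ and $d_yQ\neq0$. Put $c(D)=\sum c_j\,\ord_DG_j$. This number vanishes only if $\ord_DG_j=0$ for all $j$.

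\smallskip
\emph{Proof of} (i). Let $\Psi=F+L$, and let $v$, $v'$ be rational vector fields on $\cX$, $\cY$. For general $y\in\C^n$, the derivative $\de_{y_l}\Psi(\cdot,\iota'(y))$ is a rational function on $\cX$. It is constant on the image of $\iota$, hence constant. Applying $v$, we see that for general $x\in\cX$ the rational function $(v\Psi)(x,\cdot)$ on $\cY$ is constant on the image of $\iota'$, hence constant. Thus $v'v\Psi=0$ on $\cX\times\cY$.

Given a mixed divisor $D$, choose $v$ and $v'$ with $vQ$ and $v'Q$ nonzero on $D$. If $F$ had a pole of order $r\geq1$ along $D$, then $v'v\Psi$ would have a pole of order $r+2$. So $F$ is regular along $D$, and the coefficient of $Q^{-2}$ in $v'v\Psi$ is $-c(D)\,vQ\,v'Q$. Therefore $c(D)=0$, and the divisor of $G_j$ has no mixed component. It follows that $G_j(x,y)/G_j(x,y_0)$ has neither zeros nor poles as a function of $x$, for general $y,y_0$. Hence $G_j$ is a product $a(x)b(y)$, and (i) follows.

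\smallskip
\emph{Proof of} (ii). Enlarge $K$ by the images under $\xi$ of its generators. The restriction of $\xi$ to the original field extends to a derivation of the enlarged one, because the characteristic is zero. Do the same for $K'$ and $\eta$. This does not change $VF$ or $VL$. We may therefore assume that $\xi$ and $\eta$ are rational vector fields on $\cX$ and $\cY$. Put $\kappa=VL$, and suppose that $\kappa$ is not separable.

\smallskip
\emph{Step 1: $V$ is tangent to the mixed components $D_1,\dots,D_h$ of the divisors of the $G_j$.}
Suppose that $VQ\neq0$ on $D_i$. If $F$ has a pole of order $r\geq1$ along $D_i$, then $\lambda F+VF+VL$ has a pole of order $r+1$. If $F$ is regular, the same function has a simple pole, since $c(D_i)\neq0$. But a separable function has no mixed pole. This proves the claim. In particular $\kappa$ has no mixed pole.

\smallskip
\emph{Step 2: change of models.}
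Let $\Div(\cY)$ be the Hilbert scheme of effective divisors on $\cY$. Its components are projective because $\cY$ is smooth (see \cite[\S I.1]{Ko}). Sending a general $x\in\cX$ to the fibres $(D_{1,x},\dots,D_{h,x})$ defines a rational map $\gamma$ to $\Div(\cY)^h$. Let $\cX_1$ be the normalization of the closure of its image. Define $\gamma'$ and $\cY_1$ symmetrically.

The derivative of $D_{i,x}$ in the direction $\xi$ is the section of its normal bundle given locally by $\xi Q$. By Step 1 this equals $-\eta Q$, which depends only on the divisor $D_{i,x}$. Hence $\xi$ descends to a rational vector field on $\cX_1$, and likewise $\eta$ descends to $\cY_1$.

Fix general points $x_0,y_0$ and replace $G_j$ by
\[
\frac{G_j(x,y)\,G_j(x_0,y_0)}{G_j(x,y_0)\,G_j(x_0,y)} .
\]
This changes $L$ and $\kappa$ only by separable functions. As a function of $y$, the new $G_j$ is determined by its divisor and by its value $1$ at $y_0$. So it depends on $x$ only through $\gamma(x)$, and in the same way on $y$ only through $\gamma'(y)$. Thus the $G_j$ and $\kappa$ are rational functions on $\cX_1\times\cY_1$. By generic smoothness of $\gamma$ and $\gamma'$, the conclusions of Step 1 still hold there. (The function $F$ need not descend.)

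\smallskip
\emph{Step 3: if $\xi$ has a pole along a prime divisor $E\subset\cX_1$, then near a general point of $E$ there are coordinates $(z,u)$ such that}
\begin{equation}\label{normal}
E=\{z=0\},\qquad \xi=\frac{1}{pz^{p-1}}\,\frac{\de}{\de z},\qquad p\geq2 .
\end{equation}
Let $p-1$ be the order of the pole, $f$ a local equation of $E$, and $\xi_0=f^{p-1}\xi$. Then $\xi_0$ is holomorphic and does not vanish identically on $E$. We claim that it is not tangent to $E$.

Suppose that it is. Let $\mathcal D_i\subset\cX_1\times\cY$ be the pull-back of the $i$-th universal divisor. Wherever $\eta$ is holomorphic, the field $\xi_0+f^{p-1}\eta$ is tangent to both $\mathcal D_i$ and $E\times\cY$, and on $E\times\cY$ it equals $\xi_0$. Hence the components of $\mathcal D_i\cap(E\times\cY)$ that dominate $\cY$ are invariant under $\xi_0$. The remaining components have the form $E\times E'$ and are also invariant. So the support of the fibre of $\mathcal D_i$ is constant along each integral curve of $\xi_0$ in $E$. Only countably many divisors have a given support, so the map $\cX_1\to\Div(\cY)^h$ is constant on these curves. This is impossible, since that map is finite.

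Thus $\xi_0$ is transversal to $E$ at a general point. Choose coordinates $(t,u)$ with $\xi_0=\de_t$ and $E=\{t=0\}$, and define $z$ by $z^p=\int_0^tf^{p-1}dt$. This gives \eqref{normal}. The same statement holds for $\eta$ on $\cY_1$.

\smallskip
\emph{Step 4: a local model.}
Since $\kappa$ is not separable, the function $\kappa(\cdot,y)-\kappa(\cdot,y')$ is nonconstant for general $y,y'$. It therefore has a pole along a prime divisor $E$ of the normal projective variety $\cX_1$. As $\kappa$ has no mixed pole, we can take $E$ independent of $y,y'$. At a general point of $E$, the functions $G_j(\cdot,y)/G_j(\cdot,y')$ are units and the functions $\eta\log G_j$ are regular. Hence $\xi$ has a pole along $E$, and we have coordinates as in \eqref{normal}.

In the Laurent expansion $\kappa=\sum\kappa_k(u,y)z^k$, some coefficient $\kappa_k$ with $k<0$ depends on $y$. It has a pole along a prime divisor $E'\subset\cY_1$, which again can be taken independent of $u$. Then $\kappa(x,\cdot)-\kappa(x',\cdot)$ has a pole along $E'$ for general $x,x'$. By the same reasoning, there are coordinates $(w,v)$ near a general point of $E'$ with $E'=\{w=0\}$ and $\eta=(qw^{q-1})^{-1}\de_w$.

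Fix general values of $u$ and $v$, and restrict everything to the resulting bidisc in $(z,w)$, to which $V$ is tangent. On this bidisc $\kappa$ has poles only on the axes, and
\begin{equation}\label{double}
\text{the Laurent series of $\kappa$ contains a term $z^kw^l$ with $k<0$ and $l<0$.}
\end{equation}
Apart from the axes, every branch at the origin of the divisor of $G_j$ is invariant under $V$. Since $V(z^p-w^q)=0$, it is contained in $\{z^p=w^q\}$. With $d=\gcd(p,q)$ we obtain
\begin{equation}\label{Lloc}
L=\sum_{\zeta^d=1}\gamma_\zeta\log\big(z^{p/d}-\zeta w^{q/d}\big)+a\log z+b\log w+H(z,w),
\end{equation}
where $\gamma_\zeta,a,b\in\C$ and $H$ is holomorphic at the origin. If all the $\gamma_\zeta$ were equal, $V$ would annihilate the first sum. The other terms cannot produce \eqref{double}. Hence \emph{the $\gamma_\zeta$ are not all equal}.

\smallskip
\emph{Step 5: conclusion.}
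Denote by $x_t$, $y_t$ the local flows of $\xi$, $\eta$, and put
\[
\Lambda_t(x,y)=\int_0^te^{\lambda\tau}\kappa(x_\tau,y_\tau)\,d\tau .
\]
On $\cX\times\cY$, the hypothesis of (ii) shows that, up to a separable function,
\[
\Lambda_t(x,y)=F(x,y)-e^{\lambda t}F(x_t,y_t).
\]
Choose $N$ such that $F$ is a quotient of two sums of at most $N$ products $a(x)b(y)$, and take $m$ and $\Sigma$ as before Lemma \ref{grid}. Then
\begin{equation}\label{inSigma}
\big(\Lambda_t(x^{(i)},y^{(j)})\big)_{i,j=1}^m\in\Sigma
\end{equation}
for general points and small $t$. The left-hand side involves only $\kappa$, $\xi$ and $\eta$, so \eqref{inSigma} holds on $\cX_1\times\cY_1$. By continuity and analytic continuation in $t$, it holds in the bidisc of Step 4, where $z_t^p=z^p+t$ and $w_t^q=w^q+t$, as long as the flows avoid the axes.

Take $z=\epsilon^qZ$, $w=\epsilon^pW$ and $t=\epsilon^{pq}$, with $\epsilon>0$ small, $|Z|,|W|>1$ and $Z^p\neq W^q$. Substitute \eqref{Lloc} into $\Lambda_t$. The terms $a\log z$ and $b\log w$ give a separable contribution, which does not affect \eqref{inSigma}. The contribution of $H$ is $O(\epsilon)$. As $\epsilon\to0$ the factor $e^{\lambda\tau}$ tends to $1$, so the contribution of the first sum tends to $\Theta(Z^{p/d},W^{q/d})$. Since $\Sigma$ is closed, Lemma \ref{grid} shows that all the $\gamma_\zeta$ are equal. This contradicts Step 4.
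\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

A real analytic \K\ form is locally $\om=\frac i2\de\bar\de\,\Phi(z,\bar z)$, with $\Phi(x,y)$ holomorphic. The germ $\Phi$ is unique up to a separable one. Normalized by $\Phi(x,0)=\Phi(0,y)=0$, it is Calabi's \emph{diastasis} \cite{Cal}, which is preserved by restriction along \K\ immersions. Homogeneous metrics are real analytic. In the next proof we use the familiar device of writing an invariant potential through a character on a big cell, combined with the passage to algebraic hulls.

\begin{prop}\label{homog}
The diastasis of a definite or indefinite homogeneous \K\ manifold $S$ is elementary at every point.
\end{prop}

\begin{proof}
Let $\Phi$ be the diastasis at a point $o\in S$, in coordinates centred at $o$. Each fundamental field $\xi+\bar\xi$ of the transitive group polarizes to a field $\xi(x)+\bar\xi(y)$, whose derivative of $\Phi$ is separable. Introduce two further variables $\sigma,\tau$. Let $\mathfrak g$ be the space of germs
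\[
\xi(x)+h(x)\de_\sigma+\eta(y)+k(y)\de_\tau
\]
that annihilate $\Phi(x,y)-\sigma-\tau$ and for which $\xi+\eta$ lies in the complex span of the polarized fields. This is a finite dimensional complex Lie algebra. By transitivity, the values of $\xi+\eta$ at the origin span the whole tangent space of the $(x,y)$-space.

By Ado's theorem, the corresponding local group $G$ can be realized in some $GL_r(\C)$. It acts by $(x,\sigma)\mapsto(ax,\sigma+j(a,x))$ and $(y,\tau)\mapsto(ay,\tau+j'(a,y))$, where
\begin{equation}\label{cocycle}
\begin{gathered}
\Phi(ax,ay)=\Phi(x,y)+j(a,x)+j'(a,y),\\
j(ab,x)=j(a,bx)+j(b,x).
\end{gathered}
\end{equation}
Put $f(a)=j(a,0)$. Choose holomorphic maps $a(x)$, $b(y)$ into $G$, equal to the identity at $0$, such that $a(x)$ sends $0$ to $x$ in the first factor and $b(y)$ sends $0$ to $y$ in the second. Apply \eqref{cocycle} to $b(y)$ and the pair $(b(y)^{-1}x,0)$, at which $\Phi$ vanishes. This gives
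\begin{equation}\label{Phif}
\Phi(x,y)=-f\big(b(y)^{-1}a(x)\big)+f(a(x))+j'(b(y),0).
\end{equation}
The entries of $b(y)^{-1}a(x)$ lie in $\cK$. It therefore suffices to show that $f=u+\sum c_j\log\chi_j$, where $u$ and the $\chi_j$ are rational functions of the matrix entries, regular at the identity, with $\chi_j(1)=1$.

Let $P$ and $P'$ be the local subgroups fixing $x=0$ and $y=0$, with Lie algebras $\mathfrak p$ and $\mathfrak p'$. Transitivity on the $(x,y)$-space gives $\mathfrak p+\mathfrak p'=\mathfrak g$, so every element of $G$ near $1$ has the form $b'b^{-1}$ with $b'\in P'$, $b\in P$. For $b\in P$ we have $f(ab)=f(a)+f(b)$. For $b'\in P'$, setting $y=0$ in \eqref{cocycle} shows that $j(b',x)$ does not depend on $x$, so $f(b'a)=f(b')+f(a)$. In particular the differential $\ell$ of $f$ at $1$ vanishes on $[\mathfrak p,\mathfrak p]$ and on $[\mathfrak p',\mathfrak p']$, and
\[
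f(b'b^{-1})=f(b')-f(b).
\]

Extend $\ell$ linearly to $\mathfrak{gl}_r(\C)$. Let $\hat P$, $\hat P'$ be the smallest algebraic subgroups of $GL_r(\C)$ whose Lie algebras contain $\mathfrak p$, $\mathfrak p'$. They are connected. By a theorem of Chevalley, a linear Lie algebra and its algebraic hull have the same derived algebra \cite[\S 7.9]{Bo}. Hence $\tilde\ell(B',B)=\ell(B')-\ell(B)$ is a character of the Lie algebra of $\Gamma=\hat P'\times\hat P$.

The group $\Gamma$ acts on $GL_r(\C)$ by $(b',b)\cdot a=b'ab^{-1}$. The stabilizer $\Delta$ of $1$ consists of pairs $(b,b)$, so $\tilde\ell$ vanishes on its Lie algebra. Thus $\tilde\ell$ descends to the Lie algebra of $T=\Gamma/\Delta[\Gamma,\Gamma]$. This is a connected commutative affine algebraic group, hence a product of copies of $\C$ and $\C^*$. So $\tilde\ell$ is the differential of a local homomorphism $u+\sum c_j\log\chi_j$, where $u:T\to\C$ and $\chi_j:T\to\C^*$ are algebraic homomorphisms.

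Through $\Gamma/\Delta\to T$, the functions $u$ and $\chi_j$ are regular on the locally closed orbit $\Gamma\cdot1\cong\Gamma/\Delta$. Near $1$ they are therefore restrictions of rational functions regular at $1$. Finally, $u+\sum c_j\log\chi_j$ takes the value $f(b')-f(b)$ at $b'b^{-1}$, so it coincides with $f$.
\end{proof}

Write the diastasis of $S$ as $F+L$, as in \eqref{FL}, and set
\[
\om_S^{\rat}=\tfrac i2\de\bar\de F(z,\bar z),\qquad \om_S^{\log}=\tfrac i2\de\bar\de L(z,\bar z).
\]
By Theorem \ref{key}(i), these forms do not depend on any choice. Hence they are globally defined, real, and invariant under holomorphic isometries.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $p\in M$ and coordinates centred at $p$. Pulling back from $\va(p)$, we obtain a potential $\Phi=F+L$ of $g$ as in \eqref{FL}, with $F$ a potential of $\om_0$ and $L$ a potential of $\om_1$. The germ $J=\det(\de_{x_k}\de_{y_l}\Phi)$ lies in $\cK$, and $\rho=-i\de\bar\de\log J$. Let $V$ be the polarization of $X$. Equation \eqref{krs} reads $\rho=\lambda\om+L_X\om$, which means that
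\[
(\lambda F+VF+VL)+(\lambda L+2\log J)
\]
is separable. The first bracket lies in $\cK$. By Theorem \ref{key}(i), both brackets are separable. The second gives $\rho=\lambda\om_1$. Theorem \ref{key}(ii), applied to the first, shows that $VL$ is separable, and hence so is $\lambda F+VF$. This proves \eqref{three}.

If $\lambda=0$, then $\rho=0$ and we are done. Let $\lambda\neq0$, and put $\om_s=s\om_0+\om_1$, so that the \K\ form $\om$ of $g$ corresponds to $s=1$.\footnote{To avoid a clash of indices, from now on $\om_0$ and $\om_1$ always denote the two summands, and we write $\om(s)$ for $s\om_0+\om_1$.} By \eqref{three}, the local flow $\psi_t$ of $X$ satisfies
\begin{equation}\label{flow}
\psi_t^*\om_1=\om_1,\qquad\psi_t^*\om_0=e^{-\lambda t}\om_0,\qquad\psi_t^*\om(s)=\om(se^{-\lambda t}).
\end{equation}
Hence $\om(s)$ has Ricci form $\lambda\om_1$ for all $s$ near $1$. If $e_1,\dots,e_n$ are the eigenvalues of $\om_0$ with respect to $\om$, it follows that
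\[
\log\frac{\om(s)^n}{\om^n}=\sum_i\log\big(1+(s-1)e_i\big)
\]
is pluriharmonic. Expanding in powers of $s-1$, we find that $\sum_if(e_i)$ is pluriharmonic for every polynomial $f$. On the dense open set where the multiplicities are locally constant, the $e_i$ are smooth and
\[
\sum_i\big(f'(e_i)\,\de\bar\de e_i+f''(e_i)\,\de e_i\wedge\bar\de e_i\big)=0 .
\]
At a given point we may prescribe $f'$ and $f''$ freely at the distinct eigenvalues. So $de_i=0$. The symmetric functions of the $e_i$ are then constant on $M$, and so are the $e_i$.

By \eqref{flow}, for $s$ near $1$ the eigenvalues of $s\om_0$ with respect to $\om(s)$ are the same constants. These eigenvalues are $se_i/(1+(s-1)e_i)$. By continuity, each of them equals $e_i$ for all $s$ near $1$, which forces $e_i\in\{0,1\}$. The eigenvalues of $\Ric_g$ are $\lambda(1-e_i)$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corKE}]
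Case (a) is immediate from $\rho=\lambda\om_1$. In case (b) we may assume that $\lambda\neq0$. Then $\om_0$ is semipositive, and it is exact by \eqref{three}. Hence $\int_M\om_0\wedge\om^{n-1}=0$, so $\om_0=0$ and $\rho=\lambda\om$.

In case (c) we have $\rho=\lambda\om$ as well. Suppose that $\lambda\neq0$ and that $1/\lambda$ is not in the $\Q$-span of the $c_j$, which we may take to be independent over $\Q$. The germ $\sum c_j\log G_j+(2/\lambda)\log J$ is separable. By Theorem \ref{key}(i), so is each $\log G_j$. Then $\om=0$, which is absurd.
\end{proof}

\section{Proof of Theorem \ref{definite}}\label{sec4}

Throughout this section $g_S$ is positive definite and $\lambda\neq0$. We have seen that $\om_0$ and $\om_1$ are semipositive and that their kernels are complementary and orthogonal. Thus $\om(s)=s\om_0+\om_1$ is the \K\ form of a metric $g_s$ for every $s>0$. Its volume form is a constant multiple of that of $g$. So its Ricci form is $\lambda\om_1$, and its scalar curvature does not depend on $s$. We shall immerse all the metrics $g_s$, $0<s\leq1$, into $S$ and let $s$ tend to $0$.

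Fix $p\in M$, coordinates $z$ centred at $p$, and a point $o\in S$. Take Bochner coordinates $w$ at $o$ \cite{Cal}, in which the diastasis of $S$ is
\[
|w|^2+\sum_{|\beta|,|\gamma|\geq2}b_{\beta\gamma}w^\beta\bar w^\gamma .
\]

\begin{lem}\label{uniform}
There are a polydisc $U$ centred at $p$ and a compact subset of the chart $w$ with the following property. For $0<s\leq1$, every germ of \K\ immersion $(M,g_s,p)\to(S,o)$ extends to a \K\ immersion of $(U,g_s)$ with values in that compact set.
\end{lem}

\begin{proof}
For a power series $f=\sum f_\alpha z^\alpha$ and $r>0$, put
\[
\|f\|^2=\sum_\alpha(1+|\alpha|)^{2n}|f_\alpha|^2r^{2|\alpha|}.
\]
By the Cauchy--Schwarz inequality, $\sum|f_\alpha|r^{|\alpha|}$ is at most a constant times $\|f\|$. Together with Young's inequality for convolutions, this gives $\|ff'\|\leq C_0\|f\|\,\|f'\|$, where $C_0\geq1$ depends only on $n$.

Let $d_\alpha(s)$ be the coefficient of $z^\alpha\bar z^\alpha$ in the diastasis of $g_s$. This diastasis is an affine function of $s$, so
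\[
\delta(r)=\sup_{0<s\leq1}\sum_\alpha(1+|\alpha|)^{2n}|d_\alpha(s)|\,r^{2|\alpha|}
\]
tends to $0$ with $r$. If $\phi=\sum\phi_\alpha z^\alpha$ is a germ as in the statement, comparison of the two diastases gives
\[
|\phi_\alpha|^2=d_\alpha(s)-\sum_{|\beta|,|\gamma|\geq2}b_{\beta\gamma}\,(\phi^\beta)_\alpha\,\overline{(\phi^\gamma)_\alpha}.
\]
Since $\phi(0)=0$ and $|\beta|,|\gamma|\geq2$, the last sum involves only coefficients of $\phi$ of degree less than $|\alpha|$. Let $N_k$ be the norm of the Taylor polynomial of $\phi$ of degree $k$. Then $N_0=0$ and
\[
N_k^2\leq\delta(r)+\sum|b_{\beta\gamma}|(C_0N_{k-1})^{|\beta|+|\gamma|}\leq\delta(r)+C_1N_{k-1}^4 ,
\]
provided $N_{k-1}$ is below a fixed threshold. For small $r$, induction gives $N_k^2\leq2\delta(r)$ for all $k$. So $\phi$ converges on the polydisc of radius $r$, with a small bound independent of $s$. The identity $\phi^*\om_S=\om(s)$ persists there by analytic continuation.
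\end{proof}

\begin{proof}[Proof of Theorem \ref{definite}]
Take $U$ as in Lemma \ref{uniform}, and choose $t_0>0$ such that $\psi_t(p)\in U$ for $|t|\leq t_0$. Suppose that $(U,g_s)$ has a \K\ immersion $\phi$ into $S$. By \eqref{flow}, $\phi\circ\psi_t$ is a germ at $p$ of \K\ immersion for the parameter $se^{-\lambda t}$. After composing with an isometry of $S$, it sends $p$ to $o$. If $se^{-\lambda t}\leq1$, it extends to $U$ by the lemma. Starting from $\va$ and iterating, we obtain \K\ immersions
\[
\phi_s:(U,g_s)\to S,\qquad 0<s\leq1,
\]
with values in a fixed compact subset of the chart.

We also need a curvature bound. A \K\ submanifold of $S$ is minimal, and $S$ has bounded curvature. The trace of the Gauss equation therefore bounds the second fundamental form in terms of the scalar curvature. Using the Gauss equation again, the curvature tensor $R$ of the submanifold satisfies
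\begin{equation}\label{gauss}
|R|\leq C\,(1+|\mathrm{scal}|),
\end{equation}
with $C$ depending only on $S$.

\smallskip
(i) By Montel's theorem, $\phi_s$ converges along a sequence $s\to0$ to a holomorphic map $\pi$ with $\pi^*\om_S=\om_1$. Since $\om_1$ has constant rank, so does $\pi$. After shrinking $U$, the map $\pi$ is a submersion onto a submanifold $B\subset S$, and $\rho=\lambda\pi^*\om_B$. Its vertical distribution is $\ker\om_1$. Its horizontal distribution is $\ker\om_0$, on which $\om=\om_1$. So $\pi$ is a Riemannian submersion.

Let $r$ be the dimension of the fibres. Then $\om^n$ is a constant multiple of $\om_0^r\wedge\pi^*\om_B^{n-r}$. In holomorphic coordinates adapted to $\pi$, the determinant of $g$ is thus the determinant of the fibre metric times a function on $B$. Hence the Ricci form of a fibre is the restriction of $\rho$, which is zero. On a fibre $g_s=sg$, and $\phi_s$ immerses this Ricci flat metric into $S$. By \eqref{gauss}, the curvature of the fibre for $g$ has norm at most $Cs$. Letting $s\to0$, we conclude that the fibres are flat.

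\smallskip
(ii) On a gradient soliton, the contracted Bianchi identity shows that $\Ric_g(X,\cdot)$ is a nonzero constant multiple of $d\,\mathrm{scal}$. Here the scalar curvature is constant, so $X$ is vertical. Thus $g_s(X,\cdot)=s\,g(X,\cdot)$ is closed. Together with \eqref{three}, this gives
\[
\nabla^sX=-\tfrac\lambda2\,\Pi ,
\]
where $\nabla^s$ is the Levi-Civita connection of $g_s$ and $\Pi$ is the orthogonal projection onto the vertical distribution.

Let $Y,Z$ be vertical fields, $W$ a horizontal field, and $\mathrm{II}$ the second fundamental form of the fibres for $g$. The vector $(\nabla^s_W\Pi)Y$ is horizontal, and $(\nabla^s_Y\Pi)W=-\Pi\nabla^s_YW$. Therefore the curvature $R^s$ of $g_s$ satisfies
\[
g_s\big(R^s(Y,W)X,Z\big)=-\tfrac\lambda2\,g_s(\nabla^s_YZ,W)=-\tfrac{\lambda s}2\,g\big(\mathrm{II}(Y,Z),W\big).
\]
The last equality holds because $2g_s(\nabla^s_YZ,W)=-(L_Wg_s)(Y,Z)=-s(L_Wg)(Y,Z)$. By \eqref{gauss}, the $g_s$-norm of $R^s$ is bounded independently of $s$. As $X,Y,Z$ are vertical, the left-hand side is $O(s^{3/2})$. Hence $\mathrm{II}=0$.

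The horizontal distribution is the kernel of the closed form $\om_0$, so it is integrable. Its leaves are totally geodesic because $\pi$ is a Riemannian submersion. Both distributions are therefore parallel, and $U$, after shrinking, is the \K\ product of a flat fibre and $B$. Now $\rho=\lambda\pi^*\om_B$ says that $B$ is KE with constant $\lambda$, and $\nabla X=-\frac\lambda2\Pi$ says that the flat factor is a Gaussian soliton.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corprod}]
Write $\va=(u,\va')$. Then $\om_0$ is the pull-back of the flat form by $u$, and $\om_1=\va'^*\om_{S'}$. So $u$ and $\va'$ have constant ranks with sum $n$. Their local images are submanifolds $M_0\subset\C^k$ and $M_1\subset S'$, and $\va$ is a local isometry onto $M_0\times M_1$. The identity $\rho=\lambda\om_1$ shows that $M_1$ is KE with constant $\lambda$. By Theorem \ref{definite}(i), $M_0$ is flat. It is therefore open in an affine subspace, by Calabi's rigidity theorem \cite{Cal}.
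\end{proof}

In the two examples below we write $t_k=\operatorname{Im}z_k$.

\begin{remark}\label{ex1}
On the Siegel--Jacobi space $\{t_1>0\}\subset\C^2$, take the potential
\[
\Phi=-\log t_1+t_2^2/t_1 .
\]
The metric is homogeneous: it is preserved by real translations and by the maps $(a^2z_1,az_2)$ and $(z_1,z_2+bz_1)$, with $a>0$ and $b$ real. Its determinant is a constant times $t_1^{-3}$. Hence it satisfies \eqref{krs} with $\lambda=-6$ and $X=3(z_2\de_{z_2}+\bar z_2\de_{\bar z_2})$. This is a known homogeneous soliton on a solvable group (cf.\ \cite{La}). The $\lambda$-eigenspace of its Ricci tensor is spanned by $\de_{z_1}+(t_2/t_1)\de_{z_2}$, and so is not holomorphic. Thus the metric is not locally a product, and Theorem \ref{definite}(ii) needs the gradient hypothesis.
\end{remark}

\begin{remark}\label{ex2}
On $\{t_1>0,\ t_1t_3>t_2^2\}\subset\C^3$, put $Q=t_3-t_2^2/t_1$ and
\[
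\Phi=t_1^3-\log Q=t_1^3-\log(t_1t_3-t_2^2)+\log t_1 .
\]
The real Hessian of $\Phi$ in $(t_1,t_2,t_3)$ is
\[
6t_1\,dt_1^2+\frac{2}{t_1Q}\Big(dt_2-\frac{t_2}{t_1}dt_1\Big)^2+\frac{dQ^2}{Q^2}.
\]
It is positive definite, with determinant $12Q^{-3}$. So $\Phi$ defines a KRS with $\lambda=-6$ and $X=2z_1\de_{z_1}+z_2\de_{z_2}+2\bar z_1\de_{\bar z_1}+\bar z_2\de_{\bar z_2}$.

The second expression for $\Phi$ shows that this metric is induced by an indefinite homogeneous \K\ manifold. It is the product of a flat $\C^2$ of signature $(1,1)$, the Siegel half-space of degree two, and the half-plane with its metric reversed in sign. The kernel of the Ricci tensor is spanned by $\de_{z_1}+(t_2/t_1)\de_{z_2}+(t_2/t_1)^2\de_{z_3}$, and so is not holomorphic. Thus Theorem \ref{definite}(i) fails for indefinite targets.
\end{remark}

\end{document}
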